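\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\WP}{\mathsf{WP}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\Lift}{\mathsf{Lift}}
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant

\title{A short proof that the Word Problem for groups of matrices over~$\bbQ$\\ has linear average-case complexity}
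\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Dehn's Word Problem \cite{Dehn} is the task of recognizing, among the words on the generators of a group, those that represent the identity.
Bassino, Jug\'e, Nicaud and Weil \cite{BJNW} proved that linear time suffices on average for every finitely generated group of rational matrices.
This paper gives a short and elementary proof of their theorem.

For such groups, Lipton and Zalcstein \cite{LZ} solved the problem in logarithmic space, and Olshanskii and Shpilrain \cite{OS} gave the worst-case time bound $\calO(n\log^2 n)$ on words of length $n$.
Linear average time was obtained by Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS} when a subgroup of finite index has a non-elementary hyperbolic quotient, and in \cite{OS} for polycyclic groups, among others.
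The case of integer matrices was announced by Bassino, Nicaud and Weil \cite{BNW}.

We keep the notation of \cite{BJNW}.
Fix a finite non-empty set $A$ and a map $\mat\colon A\to\GL_d(\bbQ)$.
The alphabet $\tilde A$ consists of the letters $a\in A$ and their formal inverses $\bar a$, with $\bar{\bar a}=a$.
A word is \emph{reduced} if no letter is followed by its inverse, and the reduced words form the free group $F(A)$.
Setting $\mat(\bar a)=\mat(a)^{-1}$ extends $\mat$ to a morphism on $\tilde A^*$, whose image is a group $G$.
The problem $\WP_A$ is to decide, given a word $w$, whether $\mat(w)=\Id$.

\begin{mainthm}[\cite{BJNW}]
The problem $\WP_A$ can be solved with $\calO(n)$ bit operations on average, whether the input is uniformly distributed over all words of length $n$ or over the reduced words of length $n$.

This bound is tight provided that $\mat$ is not constant on $\tilde A$ and, in the case of reduced words, that $|A|\ge2$ and $\mat$ is not injective on $F(A)$: every algorithm then reads $\Omega(n)$ letters of every input of even length $n$.
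\end{mainthm}

The algorithm of \cite{BJNW} evaluates $\mat(w)$ modulo one large integer, and computes the exact product only if the result is the identity.
The modulus depends on the growth of $G$, and precomputed tables are needed to make the modular evaluation run in linear time.
The analysis uses the Tits alternative, the theorems of Milnor and Wolf on growth, and the estimates of Hebisch and Saloff-Coste for random walks.
For reduced words, it also uses a last-passage coupling and the Berry--Esseen theorem.

We replace all of these by two observations.
The first is that one can try the moduli $p,p^2,p^3,\dots$ in turn, for a fixed prime $p$, and stop at the first one for which $\mat(w)$ is not the identity.
The test modulo $p^k$ costs $\calO(kn)$ when done letter by letter.
If $G$ is infinite, a random word passes it with probability $\calO(p^{-k})$, as long as $p^k\le n^{1/4}$.
Since $\sum_k kp^{-k}$ converges, the expected cost of all the tests is linear.

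The second observation gives this probability bound, for both input distributions at once.
Consider the joint distribution of the value of a random word and of its last letter.
Its sum of squares decreases with the length, so at some step it barely decreases.
At that step the distribution is almost invariant under translation, and hence it cannot be concentrated on one point.

The only result we use without proof is fast integer multiplication.
The algorithm keeps the worst-case bound $\calO(n\log^2n)$.
It does not need the constant-time array access assumed in \cite{BJNW}, and it runs within the same bounds on a multitape Turing machine.

Several ingredients are borrowed.
Placing a cheap test in front of an exact algorithm is the strategy of \cite{KMSS,OS,BJNW}, and raising the precision only on demand is familiar from numerical computation \cite{Shewchuk}.
Lemma~\ref{lem:order} is a classical argument of Minkowski \cite{Minkowski}.
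As we recall it, the first version of \cite{BJNW}, on integer matrices, already studied the walk in a finite quotient with an element of large order, using a product of primes as modulus and eigenvalue estimates.
Bounds similar to Theorem~\ref{thm:walk}, for products of independent factors of large order, are due to Tiep and Vu \cite{TV} and to Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS}.
Following the decay of an $\ell^2$ norm is a standard method for Markov chains \cite{AF}, and so is viewing a non-backtracking walk as a chain on directed edges \cite{LP}.

The probability bound is proved in Section~\ref{sec:prelim} and the algorithm is analyzed in Section~\ref{sec:algo}.
Section~\ref{sec:lower} proves tightness.
There we follow \cite{BJNW} for arbitrary words, and we deduce the case of reduced words from it.

\subsubsection*{Notational Convention}
We write $|w|$ for the length of a word $w$ and $w_t$ for its $t$-th letter, and we let $\alpha=|\tilde A|$.
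Implied constants may depend on $A$, $d$ and $\mat$, and on nothing else.

%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity model and basic facts}

Integers are written in binary and we count bit operations.
For integers with $\ell$ bits, addition, subtraction, comparison and multiplication by a fixed integer cost $\calO(\ell)$.
By a theorem of Harvey and van der Hoeven \cite{HvdH}, two integers with $\ell\ge2$ bits can be multiplied in time $\calO(\ell\log\ell)$.
These bounds hold on a multitape Turing machine.

\subsection{Matrices modulo prime powers}

Fix a common denominator $\Delta\ge1$ of the entries of the matrices $\mat(a)$, $a\in\tilde A$, and a prime $p$ that does not divide $\Delta$.
The elements of $G$ have their entries in the ring $R=\bbZ[1/\Delta]$, and congruences modulo $p^k$ are understood in that ring.
Since $R/p^kR=\bbZ/p^k\bbZ$, reduction modulo $p^k$ is a morphism from $G$ to the finite group $\GL_d(\bbZ/p^k\bbZ)$.

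\begin{lemma}\label{lem:order}
If $G$ is infinite, there are a non-empty word $u$ of even length and an integer $r\ge2$ such that, for every $k\ge r$, the matrix $\mat(u)$ has order $p^{k-r}$ modulo $p^k$.
\end{lemma}

\begin{proof}
The images of the words of even length form a subgroup of index at most $2$ in $G$.
This subgroup is infinite, so it contains an element $g=\mat(u)\ne\Id$ that is congruent to $\Id$ modulo $p^2$.
Write $g=\Id+p^rM$, where $r\ge2$ and $M$ is a matrix over $R$ that is non-zero modulo $p$.
As $2r\ge r+2$, the binomial formula gives $g^p=\Id+p^{r+1}M'$ with $M'\equiv M\pmod p$.
By iteration, $g^{p^j}\equiv\Id\pmod{p^k}$ if and only if $r+j\ge k$.
\end{proof}

\subsection{Random walks on finite groups}

In this subsection, a \emph{random word} of length $n$ is chosen uniformly either among all words of length $n$ (the \emph{unreduced case}) or among the reduced ones (the \emph{reduced case}).
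In the reduced case we assume that $|A|\ge2$, so that $\alpha\ge4$.

\begin{theorem}\label{thm:walk}
Let $H$ be a finite group and let $\phi\colon\tilde A^*\to H$ be a morphism such that $\phi(\bar a)=\phi(a)^{-1}$ for every letter $a$.
Let $u$ be a non-empty word of even length, and let $K$ be the order of $\phi(u)$.
Then a random word $w$ of length $n\ge1$ satisfies
\[
\bbP[\phi(w)=1]\le\frac1K+K\,|u|\,\sqrt{\frac{3\alpha}{n}}.
\]
\end{theorem}

\begin{proof}
For $h\in H$ and a word $v$, we write $hv$ for $h\phi(v)$.
Draw letters $w_1,w_2,\dots$ one after the other, each uniformly among the letters allowed to follow the previous one, with $w_1$ uniform in $\tilde A$.
Then $w_1\cdots w_n$ is a random word of length $n$, and each $w_t$ is uniform in $\tilde A$.
For $t\ge1$, let $X_t=\phi(w_1\cdots w_t)$ and
\[
F_t(h)=\bbP[X_t=h],\qquad f_t(h,a)=\bbP[X_t=h\mid w_t=a],\qquad e_t(h,a)=f_t(h,a)-F_t(h).
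\]
Thus $F_t(h)$ is the mean of $f_t(h,a)$ over all letters $a$, and $\sum_a e_t(h,a)=0$.

Conditioning on $w_t$ shows that $f_{t+1}(hb,b)$ is the mean of $f_t(h,a)$ over the letters $a$ allowed to precede $b$.
In particular, $\max f_t$ is a non-increasing function of $t$.
The allowed letters are all the letters in the unreduced case, and all but $\bar b$ in the reduced case, so
\begin{equation}\label{eq:step}
f_{t+1}(hb,b)=F_t(h)-\theta\,e_t(h,\bar b),
\end{equation}
where $\theta=0$ in the first case and $\theta=1/(\alpha-1)\le1/3$ in the second.

\smallskip\noindent\emph{There is a time at which $e_t$ is small.}
Let $\|f\|^2$ denote the sum of the squares of the values of a function $f$.
We use $\sum_ae_t(h,a)=0$, Equation~\eqref{eq:step}, and the fact that $(h,b)\mapsto(hb,b)$ permutes $H\times\tilde A$, to get
\[
\|f_t\|^2=\alpha\|F_t\|^2+\|e_t\|^2
\qquad\text{and}\qquad
\|f_{t+1}\|^2=\alpha\|F_t\|^2+\theta^2\|e_t\|^2 .
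\]
Hence $\|e_t\|^2\le\frac98\bigl(\|f_t\|^2-\|f_{t+1}\|^2\bigr)$.
Since $\|f_1\|^2=\alpha$, it follows that $\sum_{t\ge1}\|e_t\|^2\le\frac98\alpha$.
We can therefore fix $t\in\{1,\dots,n\}$ such that $\|e_t\|^2+\|e_{t+1}\|^2\le3\alpha/n$.
All the values of $e_t$ and $e_{t+1}$ then have absolute value at most $\varepsilon=\sqrt{3\alpha/n}$.

\smallskip\noindent\emph{At that time, $F_t$ is spread out.}
By \eqref{eq:step}, for all $h\in H$ and $b\in\tilde A$,
\[
|F_{t+1}(hb)-F_t(h)|=|e_{t+1}(hb,b)+\theta\,e_t(h,\bar b)|\le2\varepsilon .
\]
Applying this to the pairs $(h,b)$ and $(hbc,\bar c)$ gives $|F_t(hbc)-F_t(h)|\le4\varepsilon$ for all letters $b$ and $c$.
As $|u|$ is even, we deduce that $F_t(hu^j)\ge F_t(h)-2j|u|\varepsilon$ for all $j\ge0$.
The elements $hu^j$ with $0\le j<K$ are distinct, so summing over them yields
\[
1\ge K\,F_t(h)-K(K-1)|u|\varepsilon .
\]
Thus $\max F_t\le1/K+(K-1)|u|\varepsilon$, and finally
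\[
\bbP[X_n=1]\le\max f_n\le\max f_t\le\max F_t+\varepsilon\le\frac1K+K|u|\varepsilon.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rare}
If $G$ is infinite, there is a constant $C$ such that, whenever $k\ge0$ and $p^{4k}\le n$, a random word $w$ of length $n$ satisfies
\[
\bbP\bigl[\mat(w)\equiv\Id\pmod{p^k}\bigr]\le C\,p^{-k}.
\]
\end{corollary}

\begin{proof}
Take $u$ and $r$ from Lemma~\ref{lem:order} and let $C=p^r+|u|\sqrt{3\alpha}$.
If $k<r$, then $Cp^{-k}\ge1$.
Otherwise, apply Theorem~\ref{thm:walk} to the reduction of $\mat$ modulo $p^k$.
Here $K=p^{k-r}$, so $1/K=p^rp^{-k}$ and $K/\sqrt n\le p^{-k}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Algorithms solving the Word Problem}\label{sec:algo}

\subsection{Standard algorithms}

As in \cite{BJNW}, we clear denominators by setting $N(w)=\Delta^{|w|}\mat(w)$.
Then $N$ is a morphism from $\tilde A^*$ to the monoid of $d\times d$ integer matrices.
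The first item below is the divide-and-conquer algorithm of \cite{OS}.

\begin{proposition}\label{prop:tests}
Let $w$ be a word of length $n\ge2$.
\begin{enumerate}
\item[(i)] One can decide whether $\mat(w)=\Id$ in time $\calO(n\log^2n)$.
\item[(ii)] For $k\ge1$, given $p^k$, one can decide whether $\mat(w)\equiv\Id\pmod{p^k}$ in time $\calO(kn)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Delta$ is invertible modulo $p^k$, it suffices to compare $N(w)$ with $\Delta^n\,\Id$, exactly in (i) and modulo $p^k$ in (ii).

(i) Start with the list of the pairs $(N(w_t),\Delta)$.
In one pass, group the items of the list two by two and replace each group by its componentwise product, keeping a possible last item as it is.
After $\calO(\log n)$ passes, only $(N(w),\Delta^n)$ remains.
At each stage, the list consists of the pairs $(N(v),\Delta^{|v|})$, where $v$ runs through the factors of a factorization of $w$.
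By submultiplicativity of the operator norm, the integers in such a pair have $\calO(|v|)$ bits.
Each pass therefore costs $\calO(n\log n)$.

(ii) Read $w$ from left to right, keeping the residues modulo $p^k$ of $N(w_1\cdots w_t)$ and of $\Delta^t$.
Each letter calls for a multiplication by a fixed matrix and by $\Delta$.
The resulting integers have absolute value $\calO(p^k)$, so a bounded number of additions or subtractions of $p^k$ reduces them.
Each letter thus costs $\calO(k)$.
\end{proof}

\subsection{An algorithm with linear average-case complexity}

The following algorithm combines the two tests.

\medskip

\begin{algorithm}[H]
\caption{$\Lift$}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{a word $w$ of length $n\ge2$ over $\tilde A$}
\Output{\textsf{Yes} if $\mat(w)=\Id$, and \textsf{No} otherwise}
$\kappa\gets$ the largest integer such that $p^{4\kappa}\le n$\;
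\For{$k=1,\dots,\kappa$}{
  \lIf{$\mat(w)\not\equiv\Id\pmod{p^k}$}{\Return \textsf{No}}
}
\Return the answer of the exact test of Proposition~\ref{prop:tests}(i)\;
\end{algorithm}

\medskip

\begin{theorem}\label{thm:main}
Algorithm $\Lift$ solves $\WP_A$ in worst-case time $\calO(n\log^2n)$.
If $G$ is infinite, its average running time is $\calO(n)$ over the words of length $n$ and, if $|A|\ge2$, over the reduced words of length $n$ as well.
\end{theorem}

\begin{proof}
The algorithm is clearly correct.
Computing $n$, $\kappa$ and the powers $p,\dots,p^\kappa$ takes time $\calO(n)$.
The worst-case bound follows from Proposition~\ref{prop:tests}, since $\kappa=\calO(\log n)$.

The $k$-th iteration is reached only if $\mat(w)\equiv\Id\pmod{p^{k-1}}$, and the exact test only if $\mat(w)\equiv\Id\pmod{p^\kappa}$.
Moreover, $p^{-\kappa}<p\,n^{-1/4}$ by the choice of $\kappa$.
By Corollary~\ref{cor:rare} and Proposition~\ref{prop:tests}, the average running time is
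\[
\calO\Bigl(n+\sum_{k\ge1}p^{-(k-1)}\cdot kn+n^{-1/4}\cdot n\log^2n\Bigr)=\calO(n).\qedhere
\]
\end{proof}

\begin{remark}
Both tests of Proposition~\ref{prop:tests} access their data sequentially, so Theorem~\ref{thm:main} holds on a multitape Turing machine.
For the average bound, any method that multiplies $\ell$-bit integers in time $\calO(\ell^{5/4})$ could replace \cite{HvdH}, since the exact test would then cost $\calO(n^{5/4})$.
\end{remark}

\subsection{Special cases: finite and cyclic groups}

Theorem~\ref{thm:main} leaves two cases, both of which take linear time even in the worst case.

\paragraph{Finite groups}
If $G$ is finite, a finite automaton with state set $G$ evaluates $\mat(w)$ in one reading of $w$.

\paragraph{Reduced words on one generator}
If $G$ is infinite and $A=\{a\}$, then $\mat(a)$ has infinite order.
The reduced words are the powers of $a$ and of $\bar a$, and only the empty one maps to $\Id$.

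\medskip
Which case applies depends on $A$ and $\mat$, not on the input word.
This proves the upper bound in the Main Theorem.

%%%%%%%%%%%%%%%%%%%
\section{Lower bounds}\label{sec:lower}

Throughout this section, $\mat$ is assumed to be non-constant on $\tilde A$.
This is automatic when $A$ is a set of at least two matrices.

We allow algorithms to know $n$ and to read the letters of their input in any order.
Suppose that, on input $w$, an algorithm reads only the positions in a set $X$.
It then gives the same answer on all inputs of length $n$ that agree with $w$ on $X$.
So it cannot be correct if two such inputs $x$ and $y$ satisfy $\mat(x)=\Id\ne\mat(y)$.

A \emph{pattern} is a word over $\tilde A\cup\{*\}$, and a \emph{completion} of a pattern is obtained by replacing each star with a letter.
The next lemma is the cancellation argument of \cite{BJNW}.

\begin{lemma}\label{lem:pattern}
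A pattern of positive even length in which at least half of the symbols are stars has completions $x$ and $y$ such that $\mat(x)=\Id\ne\mat(y)$.
\end{lemma}

\begin{proof}
We construct $x$ by induction on the length, allowing the empty pattern.
If there are only stars, take a power of $a\bar a$ for some letter $a$.
Otherwise, some letter $a$ is adjacent to a star.
Replace that star with $\bar a$, and complete by induction the pattern obtained by deleting these two symbols.

To obtain $y$ from $x$, exchange one of the letters that replaced a star for a letter with a different image under $\mat$.
\end{proof}

\begin{proposition}\label{prop:lower1}
An algorithm solving $\WP_A$ on all words reads more than $n/2$ letters of each word of even length $n>0$.
\end{proposition}

\begin{proof}
If it reads at most $n/2$ letters, replace the others with stars and apply Lemma~\ref{lem:pattern}.
\end{proof}

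We turn to reduced words.
If $\mat$ is not injective on $F(A)$, its kernel contains a non-empty word $z$ that is cyclically reduced, meaning that $z^2$ is reduced.
As in \cite{BJNW}, we use conjugates of $z^2$ as padding.

\begin{proposition}\label{prop:lower2}
Let $|A|\ge2$ and let $z$ be a non-empty cyclically reduced word such that $\mat(z)=\Id$.
An algorithm solving $\WP_A$ on reduced words reads at least $\lfloor n/(8|z|+16)\rfloor$ letters of each reduced word of even length $n$.
\end{proposition}

\begin{proof}
Let $L=4|z|+8$. We first prove the following claim.
\begin{quote}
\emph{For every word $v$ and all letters $a$ and $b$, there is a word $v'$ of length $|v|+L$ such that $\mat(v')=\mat(v)$ and $av'b$ is reduced.}
\end{quote}
Given a letter $c$ and $j\ge1$, choose a letter $s\notin\{\bar c,\bar z_1,z_{|z|}\}$, which is possible because $\alpha\ge4$.
The word $\rho(c,j)=c^j\,s\,z^2\,\bar s\,\bar c^{\,j}$ is reduced, has length $2j+2|z|+2$, and maps to $\Id$.
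Let $v_0$ be the free reduction of $v$, write $|v|=|v_0|+2j$, and set
\[
v'=\rho(c,j+1)\;v_0\;\rho(c',1).
\]
Here $c$ is chosen different from $\bar a$ and from the first letter of $v_0$, if there is one.
Then $c'$ is chosen different from $b$ and from the inverse of the last letter of $\rho(c,j+1)\,v_0$.
This word $v'$ proves the claim.

Now let $w$ be a reduced word of even length $n$, and let $X$ be a set of $t<\lfloor n/(2L)\rfloor$ positions, so that $2L(t+1)\le n$.
The positions outside $X$ form at most $t+1$ maximal intervals.
Call such an interval \emph{long} if it has at least $L$ elements, and \emph{short} otherwise.
Let $\lambda$ and $\sigma$ be the numbers of long and of short intervals.

Form a pattern from $w$ by replacing each long interval, of length $\ell$ say, with $\ell-L$ stars.
This pattern has even length $n-L\lambda$, and the number $\nu$ of its symbols that are not stars is at most $t+(L-1)\sigma$.
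Therefore
\[
2\nu+L\lambda\le2t+2(L-1)(\sigma+\lambda)\le2L(t+1)-2<n.
\]
The pattern thus has length greater than $2\nu$, and Lemma~\ref{lem:pattern} provides completions $x$ and $y$ with $\mat(x)=\Id\ne\mat(y)$.

In each of $x$ and $y$, replace the possibly empty factor $v$ that stands for a long interval with the word $v'$ given by the claim.
For $a$ and $b$, take the letters of $w$ on either side of the interval, or arbitrary letters at the ends of $w$.
Doing so for every long interval leaves the images under $\mat$ unchanged.
It produces two reduced words of length $n$ that agree with $w$ on $X$, exactly one of which maps to $\Id$.
Hence reading the positions in $X$ is not enough.
\end{proof}

Propositions~\ref{prop:lower1} and~\ref{prop:lower2} complete the proof of the Main Theorem.

\begin{remark}
None of the hypotheses for tightness can be dropped.
If $\mat$ is constant on $\tilde A$, the answer depends only on the length of the input.
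The same is true for reduced inputs if $|A|=1$ or if $\mat$ is injective on $F(A)$.
\end{remark}

\end{document}
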